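\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\hN}{\mathcal{N}}
\newcommand{\hS}{\mathcal{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Necessary and Sufficient Conditions for Exact Convex Relaxation of Optimal Power Flow in Radial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

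\begin{abstract}
The optimal power flow (OPF) problem on a radial network has a second-order cone programming (SOCP) relaxation. Gan, Li, Topcu, and Low proved that it is exact if voltage upper bounds do not bind and a positivity condition on $2\times2$ matrices holds. We replace their condition by a strictly weaker one that uses the same data, can be checked in $O(n)$ operations, and is necessary as well as sufficient: whenever it fails, some instance with these data has an inexact relaxation. We also give a closed-form criterion with an optimal constant, and a necessary and sufficient condition for a fixed network with bounded line flows, in which voltage upper bounds may bind. In contrast, deciding exactness over given sets of injections is coNP-hard.
\end{abstract}

\section{Introduction}
In the optimal power flow (OPF) problem one chooses the power injections of a network so as to minimize a cost, subject to the power flow equations and to operating limits. The equations are nonconvex, and even feasibility is NP-hard on the radial (tree) networks used for distribution \cite{Lehmann}.

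In the branch flow model \cite{Baran} the nonconvexity consists of one equality per line. Turning these equalities into inequalities gives a second-order cone programming (SOCP) relaxation \cite{Jabr,Farivar}. The relaxation is {\it exact} if its solutions satisfy the equalities anyway, and they are then global optima of OPF. Exactness can fail already on two buses \cite{Kocuk}. The known sufficient conditions for radial networks, whose early history is surveyed in \cite{Low}, are of four kinds.
\begin{enumerate}
\item Some bounds on the injections are absent \cite{Farivar,Bose}.
\item The phase angle differences are small and reactive power is sufficiently unconstrained \cite{Lavaei}.
\item The voltage upper bounds do not bind, or are replaced by slightly stricter affine bounds, and the line flows are limited. The basic result is due to Gan, Li, Topcu, and Low \cite{Gan}. Their condition C1 restricts the reverse flows through products of matrices $\un A_k$. Sign conditions on the flows are used in \cite{Huang,Grangereau}. Nick et al.\ \cite{Nick} give contraction conditions that also cover shunts and ampacities, and Liu and Paolone \cite{Liu} have recently weakened them.
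\item The first and third mechanisms act in different parts of the network. Dai \cite{Dai} gives certificates of this kind. They are evaluated at a KKT point, and a priori versions are left open there.
\end{enumerate}
These results do not say how far the conditions can be weakened. That question is the subject of this paper.

\subsection*{Summary of contributions}
First, we find {\it the weakest condition that can replace C1}. Condition C1 depends only on the ratios $r_k/x_k$ and the matrices $\un A_k$. We give a condition C1$^*$ on the same data, and prove that it holds if and only if the relaxation is exact for all instances with these data whose voltage upper bounds do not bind (Theorem~\ref{thm:main}). It is checked in one sweep of the tree. The reverse flow that it allows can exceed the reverse flow allowed by C1 by an arbitrary factor. The same argument gives a closed-form criterion whose constant is optimal (Theorem~\ref{thm:angle}).

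Second, we treat {\it the unmodified problem, with binding voltage upper bounds}. Fix the impedances, a convex region for each normalized line flow, the buses whose upper bounds may bind, and the directions in which injections may move. Then exactness is guaranteed if and only if $n$ auxiliary convex programs have negative values (Theorem~\ref{thm:fixed}).

Third, we show {\it where such characterizations stop}. If the uncertainty is described by convex sets of injections, then deciding exactness is coNP-hard, even for trees of depth two without voltage upper bounds (Theorem~\ref{thm:hard}).

Section~\ref{sec:opf} sets up the problem. Section~\ref{sec:cond} presents C1$^*$, and Section~\ref{sec:unmod} contains the second and third results. Section~\ref{sec:prior} derives earlier conditions from ours, and Section~\ref{sec:case} works out examples. The longer proofs are in the appendices.

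\section{The optimal power flow problem}\label{sec:opf}
\subsection{Power flow model}
The network is a tree on the buses $\hN=\{0,\dots,n\}$, rooted at the substation $0$. Put $\hN^+=\hN\setminus\{0\}$. Line $k\in\hN^+$ joins bus $k$ to its parent $\pi(k)$. For $j,k\in\hN^+$ write $j\prec k$ if $j$ is a strict ancestor of $k$. We identify $\C$ with $\R^2$ and write $\ip ab=\re a\re b+\im a\im b$. Inequalities, minima and positive parts $a^+$ of complex numbers are taken componentwise.

Line $k$ has impedance $z_k=r_k+\ii x_k$ and squared current $\ell_k$, and $S_k$ is the power that bus $k$ sends into it. Bus $k$ has injection $s_k$ and squared voltage $v_k$. The branch flow model for $w=(s,S,v,\ell,s_0)$ is
\begin{subequations}\label{bfm}
\begin{align}
S_k&=s_k+\textstyle\sum_{h:\,\pi(h)=k}(S_h-z_h\ell_h), && k\in\hN^+,\label{bfmS}\\
0&=s_0+\textstyle\sum_{h:\,\pi(h)=0}(S_h-z_h\ell_h),\label{bfm0}\\
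v_k-v_{\pi(k)}&=2\ip{z_k}{S_k}-|z_k|^2\ell_k, && k\in\hN^+,\label{bfmv}\\
\ell_k&=|S_k|^2/v_k, && k\in\hN^+.\label{bfml}
\end{align}
\end{subequations}
We write $T_k=S_k-z_k\ell_k$ for the power that reaches $\pi(k)$. The {\it direction} and the {\it normalized flow} of line $k$ are
\[
e_k=z_k/|z_k|,\qquad \zeta_k=|z_k|S_k/v_k .
\]
If \eqref{bfmv} and \eqref{bfml} hold on line $k$, then $v_{\pi(k)}=v_k|\zeta_k-e_k|^2$, and $|\zeta_k|$ is the relative change $|V_k-V_{\pi(k)}|/|V_k|$ of the voltage phasor.

\subsection{The OPF problem}
An {\it instance} specifies the network, costs $f_i$, injection sets $\hS_k$ with upper bounds $\ov s_k$, and voltage bounds. The problem is
\begin{align*}
\textbf{OPF:}\quad \min\ \sum_{i\in\hN}f_i(\re s_i)\quad
\text{s.t.}\quad \eqref{bfm},\quad s_k\in\hS_k,\quad \un v_k\le v_k\le\ov v_k\quad(k\in\hN^+).
\end{align*}
The choice $f_i(p)=p$ for all $i$ is loss minimization. Our standing assumptions are those of \cite[Theorem 1]{Gan}.
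\begin{itemize}
\item[A1] The voltage $v_0>0$ is fixed, and $0<\un v_k\le\ov v_k\le\infty$.
\item[A2] Every line has $r_k>0$ and $x_k>0$.
\item[A3] The cost $f_0$ is strictly increasing.
\item[A4] Every $s_k\in\hS_k$ satisfies $s_k\le\ov s_k$.
\end{itemize}
Neither $f_i$ nor $\hS_k$ has to be convex. The relaxation \textbf{SOCP} is obtained by replacing \eqref{bfml} with
\begin{equation}\label{relax}
\ell_k\ge|S_k|^2/v_k,\qquad k\in\hN^+.
\end{equation}
Line $k$ is {\it tight} if equality holds in \eqref{relax}, and {\it slack} otherwise.

\begin{definition}
A relaxation is {\it exact} if all lines are tight at each of its optimal solutions.
\end{definition}

The lossless flows and voltages are $\hat S_k(s)=\sum_{j\succeq k}s_j$ and $\hat v_k(s)=v_0+2\sum_{j\preceq k}\ip{z_j}{\hat S_j(s)}$. The modified relaxation \textbf{SOCP-m} of \cite{Gan} imposes $\hat v_k(s)\le\ov v_k$ in place of $v_k\le\ov v_k$. We use the following form of \cite[Lemma 1]{Gan}.

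\begin{lemma}\label{lem:lin}
If $w$ satisfies \eqref{bfmS}--\eqref{bfmv} and $\ell\ge0$, then $S_k=\hat S_k(s)-\sum_{j\succ k}z_j\ell_j$ and $v_k\le\hat v_k(s)-|z_k|^2\ell_k$.
\end{lemma}
\begin{proof}
Summing \eqref{bfmS} over the subtree of $k$ gives the identity, and hence $\ip{z_k}{S_k}\le\ip{z_k}{\hat S_k(s)}$. Now sum \eqref{bfmv} along the path from $0$ to $k$.
\end{proof}
In particular, the feasible set of SOCP is compact when $s$ is fixed.

\section{A necessary and sufficient condition}\label{sec:cond}
\subsection{Statement of the condition}
For an instance define
\[
\ov\zeta_k=\frac{|z_k|\,\hat S_k(\ov s)^+}{\un v_k}\ \ge0 .
\]
We call the tree together with the pairs $(e_k,\ov\zeta_k)$ the {\it profile} of the instance. The matrices of \cite{Gan} act by $\un A_ku=u-2\ip{\ov\zeta_k}{u}e_k$. So the profile carries the same information as the ratios $r_k/x_k$ and the matrices $\un A_k$. The main theorem of \cite{Gan} says that SOCP is exact under the following two conditions.
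\begin{itemize}
\item[C1] $\un A_{k_1}\cdots\un A_{k_{m-1}}e_{k_m}>0$ whenever $m\ge1$ and $k_1,\dots,k_m\in\hN^+$ satisfy $k_i=\pi(k_{i+1})$.
\item[C2] Every SOCP solution has $\hat v_k(s)\le\ov v_k$ for all $k$.
\end{itemize}

For $u,\zeta\in\C$ and $g\in\R$ put
\[
F_k(u,g)=u+\bigl(g-2\ip{e_k}{u}\bigr)e_k,\qquad
\psi_k(u,g;\zeta)=2\ip{e_k-\zeta}{u}-g\,(1-|\zeta|^2).
\]
Both are linear in $(u,g)$. Given sets $\Omega_k\subseteq\C$, define convex cones in the plane, from the root outwards, by $K_0=\{u:\re u\ge0\}$ and
\begin{equation}\label{K}
K_k=\bigl\{u:\ \text{for some }g\ge0,\ \ F_k(u,g)\in K_{\pi(k)}\ \text{ and }\ \psi_k(u,g;\zeta)\ge0\ \text{ for all }\zeta\in\Omega_k\bigr\}.
\end{equation}
Unless other sets are named, $\Omega_k$ is the quadrant $\{\zeta:\zeta\le\ov\zeta_k\}$. The new conditions are these.
\begin{itemize}
\item[C1$^*$] $e_k\in K_{\pi(k)}$ for all $k\in\hN^+$.
\item[C2$^*$] At every SOCP solution, each $k$ satisfies $v_k<\ov v_k$ or $\hat v_k(s)\le\ov v_k$.
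\end{itemize}

\begin{theorem}\label{thm:main}
For every profile the following are equivalent.
\begin{itemize}
\item[(a)] C1$^*$ holds.
\item[(b)] SOCP is exact for every instance with this profile that satisfies C2$^*$.
\item[(c)] SOCP-m is exact for every instance with this profile.
\end{itemize}
If C1$^*$ fails, then some loss minimization instance with this profile and fixed injections satisfies C2 and has SOCP solutions, none of which is feasible for OPF.
\end{theorem}

Thus any condition on the ratios $r_k/x_k$ and the matrices $\un A_k$ that can replace C1 implies C1$^*$. Necessity refers to the family of all instances with a given profile. A single instance can of course be exact although C1$^*$ fails.

\subsection{Interpretation of C1$^*$}
Call $d=(ds,dS,dv,d\ell,ds_0)$ a {\it variation} if it satisfies \eqref{bfmS}--\eqref{bfmv} with $dv_0=0$. For a point or a variation $w$, let
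\[
\varphi_k(w;\zeta)=|z_k|\ell_k-2\ip{\zeta}{S_k}+|\zeta|^2v_k/|z_k| .
\]
This is linear in $w$. At a point with $v_k>0$,
\begin{equation}\label{square}
\varphi_k(w;\zeta)=|z_k|\Bigl(\ell_k-\frac{|S_k|^2}{v_k}\Bigr)+\frac{v_k}{|z_k|}|\zeta-\zeta_k|^2,
\end{equation}
and the derivative of $\ell_k-|S_k|^2/v_k$ along $d$ is $\varphi_k(d;\zeta_k)/|z_k|$. If $u=dS_k$ and $g=(dv_k-dv_{\pi(k)})/|z_k|$, then \eqref{bfmv} gives
\begin{equation}\label{dict}
|z_k|d\ell_k=2\ip{e_k}{u}-g,\qquad dT_k=F_k(u,g),\qquad
\varphi_k(d;\zeta)=\psi_k(u,g;\zeta)+|\zeta|^2\frac{dv_{\pi(k)}}{|z_k|}.
\end{equation}

So $u$ is a surplus of power at bus $k$, and $F_k(u,g)$ is what remains of it at the parent bus. The requirement $g\ge0$ keeps voltages from falling. The requirement $\psi_k\ge0$ says that the change of current is large enough for every flow in $\Omega_k$. The cone $K_k$ consists of the surpluses that can be carried to the substation in this way without increasing the import of real power. C1$^*$ asks that the power saved by reducing the loss on a line be such a surplus. C1 asks for more: the surplus has to stay in the first quadrant all the way, and no credit is given for the fact that a higher voltage lowers the current.

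\begin{proposition}\label{prop:check}
For $k\in\hN^+$, the cone $K_k$ is the closed cone generated by
\begin{equation}\label{cell}
\bigl\{X\in\C:\ |X-e_k|\le|(X-\ov\zeta_k)^+|,\ \ F_k(X,1)\in K_{\pi(k)}\bigr\}.
\end{equation}
C1$^*$ can be checked with $O(n)$ arithmetic operations, comparisons and square roots.
\end{proposition}
\begin{proof}
By induction the pairs $(u,g)$ allowed in \eqref{K} form a closed convex cone. Taking $\zeta=0$ gives $0\le g\le2\ip{e_k}{u}$, so $K_k$ is closed and lies in a half-plane. We have $\psi_k(X,1;\zeta)=|X-\zeta|^2-|X-e_k|^2$, and the distance from $X$ to $\Omega_k$ is $|(X-\ov\zeta_k)^+|$. Hence $(X,1)$ is allowed exactly when $X$ lies in \eqref{cell}. The pair $(e_k,1)$ is always allowed, because $F_k(e_k,1)=0$. Adding small multiples of it approximates any allowed pair by pairs with $g>0$. This proves the first statement.

The boundary of \eqref{cell} consists of a bounded number of pieces of lines and parabolas. The extreme rays of the sector $K_k$ pass through corners of this set, or are tangent to it, or are asymptotic directions of it. All these candidates are found from the extreme rays of $K_{\pi(k)}$ by solving equations of degree at most two.
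\end{proof}

The proof shows that $e_k\in K_k$ always. This has the following consequence.

\begin{corollary}\label{cor:uniform}
If all lines have the same ratio $r_k/x_k$, then SOCP-m is exact, however large the injections are.
\end{corollary}

Taking discs for the sets $\Omega_k$ gives a criterion in closed form, proved in Appendix~\ref{app:angle}.

\begin{theorem}\label{thm:angle}
Let $0<\alpha<\beta<\pi/2$, and suppose $\alpha\le\arg z_k\le\beta$ for all $k$. Then SOCP is exact if C2$^*$ holds and every SOCP solution satisfies
\begin{equation}\label{angle}
\sum_{k\prec t}\artanh|\zeta_k|\;<\;L(\alpha,\beta):=\frac12\log\frac{\tan(\pi/4-\alpha/2)}{\tan((\beta-\alpha)/2)},\qquad t\in\hN^+,
\end{equation}
where $\artanh y=\infty$ for $y\ge1$. For every such $\alpha$ and $\beta$, the statement becomes false on three buses if $<$ is replaced by $\le$.
\end{theorem}

Any upper bounds on $|S_k|/v_k$ over the feasible set of SOCP turn \eqref{angle} into an a priori test.

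\subsection{Proof idea}
As in \cite{Gan}, sufficiency is proved by lowering the current on a slack line and correcting the currents upstream. Consider three buses in a row, with line 1 tight and line 2 slack. Lowering $\ell_2$ at unit rate creates the surplus $u=z_2$ at bus 1, and C1$^*$ supplies a value of $g$ for line 1. The inequalities in \eqref{K} are not strict, but the loss on line 2 pushes $\zeta_1$ into the interior of $\Omega_1$, where $\psi_1$ is positive. We can therefore increase $g$ a little, and the import of real power then falls strictly. Appendix~\ref{app:descent} extends this to trees.

\begin{lemma}\label{lem:descent}
Assume that C1$^*$ holds for some sets $\Omega_k$. Let $w$ satisfy \eqref{bfmS}--\eqref{bfmv}, \eqref{relax} and $v>0$. Suppose that line $t$ is slack, and that every line $k\prec t$ is tight and has $\zeta_k\in\operatorname{int}\Omega_k$. Then there are points $w'$ arbitrarily close to $w$ that satisfy \eqref{bfmS}--\eqref{bfmv} and \eqref{relax}, with $s'=s$, $v'\ge v$ and $\re s_0'<\re s_0$.
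\end{lemma}

\begin{proof}[Proof that (a) implies (b) and (c) in Theorem~\ref{thm:main}]
Suppose that a solution $w$ has a slack line, and let $t$ be one nearest to the root. Then $\ell_t>0$. For $k\prec t$, Lemma~\ref{lem:lin} and A2 give $S_k<\hat S_k(\ov s)^+$, so $\zeta_k<\ov\zeta_k$. Take $w'$ from Lemma~\ref{lem:descent}. It satisfies the injection constraints and the voltage lower bounds, and it costs less than $w$ by A3. This is already a contradiction for SOCP-m. For SOCP, the bound $v_k'\le\ov v_k$ holds by closeness if $v_k<\ov v_k$, and by Lemma~\ref{lem:lin} if $\hat v_k(s)\le\ov v_k$.
\end{proof}

For necessity, suppose $e_t\notin K_{\pi(t)}$. Convex duality produces flows and nodal prices along the path to $t$ at which it pays to waste power in line $t$. We realize them in a network whose impedances grow geometrically away from the root. This separation of scales makes the multipliers of the voltage lower bounds positive, and makes downstream losses negligible in the profile. The details are in Appendix~\ref{app:nec}.

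\section{The unmodified OPF problem}\label{sec:unmod}
\subsection{Binding voltage upper bounds}
A profile does not record the magnitudes $|z_k|$, lower bounds on flows, or the freedom to change injections. We now fix the network and use all three. A {\it type} consists of nonempty compact convex sets $\Omega_k$ with $e_k\notin\Omega_k$, a set $U\subseteq\hN^+$, closed convex cones $R_k\subseteq\C$, and weights $c_0>0$, $c_1,\dots,c_n\in\R$. (On a tight line, $\zeta_k=e_k$ would mean $v_{\pi(k)}=0$.) A feasible point $w$ of SOCP {\it has this type} if the following hold.
\begin{itemize}
\item[T1] $\zeta_k\in\Omega_k$ for all $k$.
\item[T2] $v_k<\ov v_k$ for $k\notin U$.
\item[T3] If $ds_k\in R_k$ for $k\in\hN^+$ and $\sum_{i\in\hN}c_i\re ds_i<0$, then for all small $\eps>0$ the injections $s_i+\eps\,ds_i$ satisfy the constraints $\hS_k$ and have a strictly smaller cost.
\end{itemize}
For $c=(1,0,\dots,0)$ and $R_k=\{0\}$, T3 always holds. With these weights one may also take $R_k=\{-\ii\theta:\theta\ge0\}$ at any bus that can absorb more reactive power. By Lemma~\ref{lem:lin}, T2 always holds for $U=\{k:\hat v_k(\ov s)\ge\ov v_k\}$.

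Let $h_k(a)=\max_{\zeta\in\Omega_k}\ip{\zeta}{a}$. For each line $t$ consider the convex program
\begin{align}
\textbf{AUX}(t):\quad\min\ \ &\sum_{i\in\hN}c_i\re ds_i\qquad\text{over variations $d$ and numbers $a_k\in\C$}\nonumber\\
\text{s.t.}\ \ &ds_k\in R_k,\quad dv_k\ge0\quad(k\in\hN^+),\qquad dv_k=0\quad(k\in U),\label{auxlin}\\
&d\ell_k\ge\frac{|dS_k-a_k|^2}{dv_k}+\frac{2h_k(a_k)}{|z_k|}+|a_k|^2\qquad(k\ne t).\label{auxcone}
\end{align}
Here $0/0=0$, and $y/0=\infty$ for $y>0$. If the $\Omega_k$ are polygons or discs, this is a second-order cone program.
\begin{itemize}
\item[C3] The optimal value of AUX$(t)$ is negative for every $t\in\hN^+$.
\end{itemize}

\begin{theorem}\label{thm:fixed}
Fix a network and a type. Then C3 holds if and only if, in every instance on this network, every SOCP solution of this type satisfies \eqref{bfml}.
\end{theorem}

The proof is in Appendix~\ref{app:fixed}. Its main point is an exchange of quantifiers. If each operating point admits some improving variation, then one variation improves all of them.

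\begin{remark}\label{rem:up}
Equation \eqref{bfmv} implies $\ell_kv_k-|S_k|^2=\ell_kv_{\pi(k)}-|T_k|^2$. So the theorem and its proof also hold with flows measured at the upstream ends. One replaces $(S_k,v_k)$ by $(T_k,v_{\pi(k)})$ in $\zeta_k$, $\varphi_k$ and \eqref{auxcone}. A tight line then has $v_k=v_{\pi(k)}|\zeta_k+e_k|^2$, so the point to exclude from $\Omega_k$ is $-e_k$.
\end{remark}

\subsection{Conditions in terms of injections}
Theorems~\ref{thm:main} and~\ref{thm:fixed} bound each line flow separately. One would like a necessary and sufficient condition in terms of the injection sets themselves. Unless $\mathrm P=\mathrm{NP}$, no such condition can be checked in polynomial time.

\begin{theorem}\label{thm:hard}
The following problem is coNP-hard. Given rational data $z$, $v_0$, $\un v$ and line segments $\hS_k\subset\C$, with $\ov v=\infty$, decide whether for every $s\in\prod_k\hS_k$ the loss minimizing SOCP with injections fixed at $s$ is exact. This holds for trees of depth two.
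\end{theorem}

The proof, in Appendix~\ref{app:hard}, is a reduction from subset sum, as is the hardness proof for feasibility in \cite{Lehmann}. It does not rule out approximate tests.

\section{Connection with prior results}\label{sec:prior}
Clearly C2 implies C2$^*$. So part (i) of the next theorem shows that Theorem~\ref{thm:main} contains Theorems 1 and 2 of \cite{Gan}. Part (ii) covers sign conditions of the kind used in \cite{Huang,Grangereau}, and part (iii) is the load over-satisfaction argument of \cite{Farivar} for loss minimization.

Part (iv) concerns the conditions of \cite{Liu}, which relax those of \cite{Nick}. We state them for a network without shunts. Let $H_{kj}=1$ if $k\preceq j$ and $H_{kj}=0$ otherwise, and define the nonnegative matrix $D$ by $v=\hat v(s)-D\ell$. For vectors $b^P,b^Q>0$ of flow bounds let
\[
E_{kj}=2H_{kj}\bigl(b_k^Pr_j+b_k^Qx_j\bigr)+\bigl((b_k^P)^2+(b_k^Q)^2\bigr)D_{kj}.
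\]
The conditions (C2$'$)--(C4$'$) of \cite{Liu} are
\begin{equation}\label{LP}
W:=\textstyle\sum_{m\ge1}E^m\ \text{converges},\qquad DW\le D,\qquad r^TW<r^T .
\end{equation}

\begin{theorem}\label{thm:prior}\leavevmode
\begin{itemize}
\item[(i)] C1 implies C1$^*$, even if the inequalities in C1 are only required to hold weakly.
\item[(ii)] C1$^*$ holds for the sets $\Omega_k=\{\zeta:\ip{z_j}{\zeta}\le0\text{ for all }j\succ k\}$. Consequently SOCP is exact under C2$^*$ if its solutions satisfy $\ip{z_j}{\hat S_k(s)}\le0$ for all $j\succ k$.
\item[(iii)] C3 holds if all $c_i=1$ and all $R_k=\{u:u\le0\}$, for any $\Omega_k$ and $U$.
\item[(iv)] If \eqref{LP} holds, then the upstream form of C3 holds with $U=\emptyset$, $R_k=\{0\}$ and $c=(1,0,\dots,0)$, for any $\Omega_k$ inside the box $|\re\zeta|<|z_k|b_k^P$, $|\im\zeta|<|z_k|b_k^Q$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:prior}. In each case the earlier condition amounts to one particular choice of variation. The papers \cite{Nick,Liu} also treat shunts and ampacity limits, which we do not.

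Corollary~\ref{cor:uniform} removes the bound on reverse flows from \cite[Theorem 4(ii)]{Gan}. It is closely related to \cite{Dvijotham}, where a conic relaxation is shown to find the high-voltage power flow solution for uniform $r/x$ whenever a solution exists. Dai \cite{Dai} uses test directions and multiplier signs, line by line, to certify a given point of a partially dispatchable network. Theorem~\ref{thm:fixed} is an a priori counterpart of this approach, together with a converse.

\section{Case studies}\label{sec:case}
The examples are computed by hand. We have not computed the margin of C1$^*$ on the test feeders of \cite{Gan}.

\subsection{C1$^*$ can allow arbitrarily more reverse flow than C1}
Take three buses in a row. Let $z_1$ be a positive multiple of $1+\ii$, and $z_2$ a positive multiple of $u=1+\ii\kappa$, where $0<\kappa<\sqrt2-1$. Suppose $\im\hat S_1(\ov s)\le0$, and put $\rho=r_1\re\hat S_1(\ov s)^+/\un v_1$, so that $\ov\zeta_1=\sqrt2\rho$. Then
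\[
\text{C1}\iff\rho<\frac\kappa2,\qquad\qquad \text{C1}^*\iff\rho\le\rho^*:=\frac1{1+\sqrt{1-2\kappa}} .
\]
The first claim follows from $\un A_1u=u-2\rho(1+\ii)$. For the second, $F_1(u,g)\in K_0$ means $g\ge\sqrt2\kappa$, and
\[
\psi_1(u,\sqrt2\kappa;\sqrt2\sigma)=\sqrt2\,\bigl(1-2\re\sigma-2\kappa\im\sigma+2\kappa|\sigma|^2\bigr).
\]
This is nonnegative if $\re\sigma\le\rho^*$ and $\im\sigma\le0$. It is negative for real $\sigma$ just above $\rho^*$, and a larger $g$ only decreases $\psi_1$ there because $\sqrt2\rho^*<1$.

The ratio of the two thresholds exceeds $1/\kappa$. The most resistive line of the 56-bus network in \cite{Gan} has $x/r\approx0.22$. For $\kappa=0.22$ the thresholds are $0.11$ and about $0.57$.

\subsection{The closed-form criterion on a real feeder}
All impedance angles of the same 56-bus network lie in $[12^\circ,68^\circ]$, and $L(12^\circ,68^\circ)>0.21$. So, under C2$^*$, its relaxation is exact as long as the sums in \eqref{angle} are at most $0.21$. At a physical operating point this allows a total variation of the voltage phasor of about $21\%$ along each path, for any direction of the flows.

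\subsection{C3 can hold when an upper bound binds}
Take three buses in a row with $z_1=z_2=1+\ii$, and let $\Omega_1=\Omega_2=\{|\zeta|\le1/3\}$. Let the injection at bus 1 be fixed. Let bus 2 be allowed to reach its voltage upper bound, and able to absorb more reactive power. Thus $U=\{2\}$, $R_1=\{0\}$, $R_2=\{-\ii\theta:\theta\ge0\}$ and $c=(1,0,0)$. The following variations satisfy \eqref{auxlin}.
\[
\begin{array}{c|ccccccc}
t& ds_2=dS_2& dS_1& d\ell_1& d\ell_2& dv_1& dv_2& \re ds_0\\ \hline
1& -2\ii/7& -(1+3\ii)/7& -1& 1/7& 6/7& 0& -6/7\\
2& -5\ii/4& 1-\ii/4& 1/2& -1& 1/2& 0& -1/2
\end{array}
\]
In both rows $d\ell_k>(\sqrt2/3)|dS_k|$ for $k\ne t$. So small multiples of them satisfy \eqref{auxcone} with $a_k=dS_k$, and C3 holds. Neither C2 nor load over-satisfaction is assumed here.

\section{Conclusion}
Condition C1$^*$ describes exactly when the ratios $r_k/x_k$ and the matrices $\un A_k$ guarantee an exact relaxation. Condition C3 does the same for a fixed network with convex bounds on the normalized flows, and it allows voltage upper bounds to bind. The corresponding question for convex injection sets is coNP-hard. We have not settled the intermediate case in which the impedances, $\un v$ and only the upper bounds $\ov s$ are prescribed. There our conditions are sufficient, but we do not claim that they are necessary.

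\begin{thebibliography}{99}
\bibitem{Lehmann} K. Lehmann, A. Grastien, and P. Van Hentenryck, ``AC-feasibility on tree networks is NP-hard,'' \emph{IEEE Trans. Power Syst.}, vol. 31, no. 1, 2016.
\bibitem{Baran} M. E. Baran and F. F. Wu, ``Optimal sizing of capacitors placed on a radial distribution system,'' \emph{IEEE Trans. Power Del.}, vol. 4, no. 1, 1989.
\bibitem{Jabr} R. A. Jabr, ``Radial distribution load flow using conic programming,'' \emph{IEEE Trans. Power Syst.}, vol. 21, no. 3, 2006.
\bibitem{Farivar} M. Farivar and S. H. Low, ``Branch flow model: Relaxations and convexification, Part I,'' \emph{IEEE Trans. Power Syst.}, vol. 28, no. 3, 2013.
\bibitem{Kocuk} B. Kocuk, S. S. Dey, and X. A. Sun, ``Inexactness of SDP relaxation and valid inequalities for optimal power flow,'' arXiv:1410.1004, 2014.
\bibitem{Low} S. H. Low, ``Convex relaxation of optimal power flow, Part II: Exactness,'' \emph{IEEE Trans. Control Netw. Syst.}, vol. 1, no. 2, 2014.
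\bibitem{Bose} S. Bose, D. F. Gayme, K. M. Chandy, and S. H. Low, ``Quadratically constrained quadratic programs on acyclic graphs with application to power flow,'' \emph{IEEE Trans. Control Netw. Syst.}, vol. 2, no. 3, 2015.
\bibitem{Lavaei} J. Lavaei, D. Tse, and B. Zhang, ``Geometry of power flows and optimization in distribution networks,'' \emph{IEEE Trans. Power Syst.}, vol. 29, no. 2, 2014.
\bibitem{Gan} L. Gan, N. Li, U. Topcu, and S. H. Low, ``Exact convex relaxation of optimal power flow in radial networks,'' \emph{IEEE Trans. Autom. Control}, vol. 60, no. 1, 2015. Numbering follows arXiv:1311.7170.
\bibitem{Huang} S. Huang, Q. Wu, J. Wang, and H. Zhao, ``A sufficient condition on convex relaxation of AC optimal power flow in distribution networks,'' \emph{IEEE Trans. Power Syst.}, vol. 32, no. 2, 2017.
\bibitem{Grangereau} M. Grangereau, W. van Ackooij, and S. Gaubert, ``Multi-stage stochastic alternating current optimal power flow with storage: Bounding the relaxation gap,'' arXiv:2109.14869, 2021.
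\bibitem{Nick} M. Nick, R. Cherkaoui, J.-Y. Le Boudec, and M. Paolone, ``An exact convex formulation of the optimal power flow in radial distribution networks including transverse components,'' \emph{IEEE Trans. Autom. Control}, vol. 63, no. 3, 2018.
\bibitem{Liu} W. Liu and M. Paolone, ``Explicit convex inner approximation of TSO-DSO flexibility regions via exact second-order cone relaxation in radial networks,'' arXiv:2610.27897, 2026.
\bibitem{Dai} X. Dai, ``DistFlow and its conic relaxation: Regularity, monotonicity, and hybrid exactness via graph decomposition,'' arXiv:2610.41220, 2026.
\bibitem{Dvijotham} K. Dvijotham, E. Mallada, and J. W. Simpson-Porco, ``High-voltage solution in radial power networks: Existence, properties, and equivalent algorithms,'' \emph{IEEE Control Syst. Lett.}, vol. 1, no. 2, 2017.
\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.
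\bibitem{Sion} M. Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol. 8, no. 1, 1958.
\end{thebibliography}

\appendices
\section{Proof of Lemma \ref{lem:descent}}\label{app:descent}
Label the path from the root to $t$ as $0,1,\dots,t$. For $1\le k<t$ we have $0<v_{k-1}=v_k|\zeta_k-e_k|^2$, so $\zeta_k\ne e_k$. Define $G_0=\{u:\re u>0\}$ and
\[
G_k=\{u:\ \text{for some }g>0,\ \ F_k(u,g)\in G_{k-1}\ \text{ and }\ \psi_k(u,g;\zeta_k)>0\},\qquad1\le k<t.
\]
These sets are closed under addition and under multiplication by positive numbers.

\begin{claim}
For $0\le k<t$, we have $e_{k+1}\in G_k$ and $K_k+G_k\subseteq G_k$.
\end{claim}
\begin{proof}
For $k=0$ this follows from $r_1>0$. Let $k\ge1$ and assume the claim for $k-1$. By C1$^*$ it suffices to show $K_k\setminus\{0\}\subseteq G_k$. Take $u\in K_k\setminus\{0\}$, with $g$ as in \eqref{K}.

Suppose $\psi_k(u,g;\zeta_k)=0$. Then the interior point $\zeta_k$ minimizes the quadratic $\psi_k(u,g;\cdot)$ on $\Omega_k$. Hence $u=g\zeta_k$ and $\psi_k(u,g;\zeta)=g|\zeta-\zeta_k|^2$. But $\psi_k(u,g;e_k)=0$ by definition, so $g=0$ and $u=0$, a contradiction.

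Therefore $\psi_k(u,g+\theta;\zeta_k)>0$ for small $\theta>0$. Also $F_k(u,g+\theta)=F_k(u,g)+\theta e_k\in K_{k-1}+G_{k-1}\subseteq G_{k-1}$. Thus $u\in G_k$.
\end{proof}

By the claim, $u_{t-1}:=z_t\in G_{t-1}$. For $k=t-1,\dots,1$ choose $g_k>0$ with $u_{k-1}:=F_k(u_k,g_k)\in G_{k-1}$ and $\psi_k(u_k,g_k;\zeta_k)>0$. Let $d$ be the variation with $ds=0$,
\[
d\ell_t=-1,\qquad d\ell_k=\bigl(2\ip{e_k}{u_k}-g_k\bigr)/|z_k|\quad(1\le k<t),
\]
and $d\ell_k=0$ off the path. Then $dS_k=u_k$ for $1\le k<t$, all other $dS_k$ vanish, and $\re ds_0=-\re u_0<0$. The difference $dv_k-dv_{\pi(k)}$ is $|z_k|g_k$ for $1\le k<t$, is $|z_t|^2$ for $k=t$, and is zero off the path. So $dv\ge0$.

Put $w'=w+\eps d$ with $\eps>0$ small. Line $t$ remains slack. Off the path, $S_k$ and $\ell_k$ are unchanged and $v_k$ does not decrease. For $1\le k<t$, \eqref{dict} gives $\varphi_k(d;\zeta_k)>0$, so $\ell_k-|S_k|^2/v_k$ has a positive derivative along $d$. Hence $w'$ satisfies \eqref{relax}. \hfill$\Box$

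\section{Proof of necessity in Theorem \ref{thm:main}}\label{app:nec}
We prove the last statement of the theorem. In the instance constructed, SOCP and SOCP-m coincide, so (b) and (c) both fail.

Suppose $e_t\notin K_{\pi(t)}$. Label the buses so that $\pi(k)<k$ for all $k$ and the path to $t$ is $0,1,\dots,t$. Since $e_1\in K_0$, we have $t\ge2$.

\subsection*{Prices}
For $\lambda,\zeta\in\C$ and $m>0$ put
\[
\Phi_k(\lambda,m,\zeta)=\lambda-2\ip{\lambda}{e_k}e_k+2m(e_k-\zeta),\qquad
\eta_k(\lambda,m,\zeta)=m(1-|\zeta|^2)-\ip{\lambda}{e_k}.
\]
Expanding both sides shows that, for all $u$ and $g$,
\begin{equation}\label{adjoint}
\ip{\Phi_k}{u}-g\,\eta_k=\ip{\lambda}{F_k(u,g)}+m\,\psi_k(u,g;\zeta).
\end{equation}
Let $\Lambda_0$ be the positive real axis, and for $1\le k<t$ let
\[
\Lambda_k=\{\Phi_k(\lambda,m,\zeta):\ \lambda\in\Lambda_{k-1},\ m>0,\ \zeta<\ov\zeta_k,\ \eta_k(\lambda,m,\zeta)>0\}.
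\]

\begin{claim}\label{cl:dual}
Each $\Lambda_k$ is nonempty, convex, and invariant under positive scaling. If $\ip{\lambda}{u}\ge0$ for all $\lambda\in\Lambda_k$, then $u\in K_k$.
\end{claim}
\begin{proof}
This is clear for $k=0$. Assume it for $k-1$, and use the variables $(\lambda,m,\tau)$ with $\tau=m\zeta$. The set $\mathcal M$ given by $\lambda\in\Lambda_{k-1}$, $m>0$, $\tau<m\ov\zeta_k$ is convex. On it $\Phi_k$ is linear, and $\eta_k=m-|\tau|^2/m-\ip{\lambda}{e_k}$ is concave and homogeneous. Moreover $\eta_k>0$ for $\zeta=-(1+\ii)/2$ and large $m$. This gives the first statement.

For $u$ as in the second statement, the convex functions $\ip{\Phi_k}{u}$ and $-\eta_k$ are never both negative on $\mathcal M$. So a nontrivial nonnegative combination of them is nonnegative on $\mathcal M$ \cite[Theorem 21.1]{Rockafellar}. The coefficient of the first is not zero, because $\eta_k$ takes positive values. Thus there is $g\ge0$ for which \eqref{adjoint} is nonnegative on $\mathcal M$. Letting $m\to0$ with $\lambda,\zeta$ fixed gives $\ip{\lambda}{F_k(u,g)}\ge0$ on $\Lambda_{k-1}$, so $F_k(u,g)\in K_{k-1}$. Letting $\lambda\to0$ gives $\psi_k(u,g;\zeta)\ge0$ for $\zeta<\ov\zeta_k$, and hence on $\Omega_k$. So $u\in K_k$.
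\end{proof}

By Claim~\ref{cl:dual} there are $\lambda_0>0$ and, for $1\le k<t$, numbers $m_k>0$, $\zeta_k<\ov\zeta_k$ and $\lambda_k=\Phi_k(\lambda_{k-1},m_k,\zeta_k)$ such that
\[
\eta_k:=\eta_k(\lambda_{k-1},m_k,\zeta_k)>0,\qquad\ip{\lambda_{t-1}}{e_t}<0 .
\]
All these inequalities are strict, so after a small perturbation we may assume $\zeta_k\ne e_k$.

\subsection*{Construction of the instance}
Let $M$ be large. The constants in $O(\cdot)$ do not depend on $M$. Put $z_k=M^ke_k$, $v_0=1$, and
\[
v_k=v_{k-1}/|\zeta_k-e_k|^2\quad(1\le k<t),\qquad v_k=v_{\pi(k)}/2\quad(k\ge t),\qquad \un v=v.
\]
Define $\ov s$ by $\hat S_k(\ov s)=\ov\zeta_kv_kM^{-k}$ for all $k$. This gives the prescribed profile, and $\ov s_k=\ov\zeta_kv_kM^{-k}+O(M^{-k-1})$.

For $k\ge t$ put $s_k=\min\{\ov s_k,0\}=O(M^{-k-1})$. For $k=n,\dots,t$ in turn, define $S_k$ by \eqref{bfmS} and $\ell_k$ by \eqref{bfmv}. By induction,
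\[
S_k=O(M^{-k-1}),\qquad \ell_k=v_kM^{-2k}+O(M^{-2k-1}),
\]
so these lines satisfy \eqref{relax} strictly. For $1\le k<t$ put $S_k=\zeta_kv_kM^{-k}$ and $\ell_k=|S_k|^2/v_k$. Then \eqref{bfmv} holds. Define $s_k$ by \eqref{bfmS} and $s_0$ by \eqref{bfm0}. For $1\le k<t$ we get $s_k=\zeta_kv_kM^{-k}+O(M^{-k-1})<\ov s_k$.

Let $\hS_k=\{s_k\}$ and $\ov v=\hat v(s)$, and minimize the loss. Then A1--A4 and C2 hold, and the point $w$ just constructed is feasible for SOCP. By compactness SOCP has solutions.

\subsection*{Every feasible point of OPF costs more than $w$}
Let $w'$ be feasible for OPF, and let $d=w'-w$. Since $s_k=O(M^{-k})$ for all $k$, we have $\hat v(s)=O(1)$. Lemma~\ref{lem:lin} then shows that $z_k\ell_k'$ and $T_k'$ are $O(M^{-k})$, as are $z_k\ell_k$ and $T_k$. It follows that $S_t'=O(M^{-t-1})$. Line $t$ is tight at $w'$, so $T_t'=O(M^{-t-1})$ too. Therefore, up to errors $O(M^{-t-1})$,
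\begin{equation}\label{chain}
dT_t=v_tM^{-t}e_t,\qquad dS_k=dT_{k+1}\quad(1\le k<t),\qquad ds_0=-dT_1 .
\end{equation}
For $1\le k<t$, \eqref{square} gives $\varphi_k(d;\zeta_k)=\varphi_k(w';\zeta_k)\ge0$. Inserting \eqref{dict} into \eqref{adjoint}, we obtain
\[
\ip{\lambda_{k-1}}{dT_k}\le\ip{\lambda_k}{dS_k}-\eta_kM^{-k}dv_k+\bigl(\eta_k+m_k|\zeta_k|^2\bigr)M^{-k}dv_{k-1}.
\]
Sum over $k=1,\dots,t-1$. We have $dv_0=0$, and $dv\ge0$ because $\un v=v$. For $k\ge1$ the total coefficient of $dv_k$ is $-\eta_kM^{-k}+O(M^{-k-1})<0$. Using \eqref{chain},
\[
-\lambda_0\re ds_0\le v_tM^{-t}\ip{\lambda_{t-1}}{e_t}+O(M^{-t-1})<0 .
\]
The constants do not depend on $w'$. So for large $M$ every feasible point of OPF, if there is any, has a larger loss than $w$, and is not an SOCP solution. \hfill$\Box$

\section{Proof of Theorem \ref{thm:angle}}\label{app:angle}
Fix a solution. For each non-leaf $k$ choose $\kappa_k\in(|\zeta_k|,1)$ so that \eqref{angle} still holds with $\kappa_k$ in place of $|\zeta_k|$, and let $\Omega_k=\{|\zeta|\le\kappa_k\}$. The sets $\Omega_k$ at leaves play no role. We show that C1$^*$ holds for these discs. Lemma~\ref{lem:descent} and C2$^*$ then exclude slack lines, as in the proof of Theorem~\ref{thm:main}.

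\subsection*{One line}
Drop the index $k$. Let $u=e\exp(\ii\chi)$ with $|\chi|<\pi/2$, and take $g=2(\cos\chi-\kappa)/(1-\kappa^2)$. Then
\[
\psi(u,g;\zeta)\ge2\cos\chi-g-2|\zeta|+g|\zeta|^2=(\kappa-|\zeta|)\bigl(2-g(\kappa+|\zeta|)\bigr).
\]
Since $g\le2/(1+\kappa)$, this is nonnegative on $\Omega$. Note also that $\psi(u,g;\kappa u)=0$. A direct computation gives
\[
F(u,g)=\frac{e}{1-\kappa^2}\Bigl((1-\kappa)\cos\frac\chi2+\ii(1+\kappa)\sin\frac\chi2\Bigr)^2 .
\]
So $F(u,g)$ makes the angle $\chi'$ with $e$, where
\begin{equation}\label{boost}
\tan\frac{\chi'}2=\frac{1+\kappa}{1-\kappa}\tan\frac\chi2 .
\end{equation}
Equivalently, $\arg F$ is obtained from $\arg u$ by following $\dot\theta=\sin(\theta-\arg e)$ for the time $2\artanh\kappa$. If $|\chi'|<\pi/2$, then $g=\ip eu+\ip eF>0$.

\subsection*{A path}
Start from $\theta=\arg z_t$ and apply these flows for the lines $k\prec t$, moving towards the root. The total time is less than $2L(\alpha,\beta)$. Let $\theta_+$ solve $\dot\theta_+=\sin(\theta_+-\alpha)$ with $\theta_+(0)=\beta$. It reaches $\pi/2$ exactly at time $2L(\alpha,\beta)$. The function $\theta_-=\alpha+\beta-\theta_+$ solves $\dot\theta_-=\sin(\theta_--\beta)$ with $\theta_-(0)=\alpha$. Before time $2L(\alpha,\beta)$, and for every $\gamma\in[\alpha,\beta]$,
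\[
\dot\theta_+\ge\sin(\theta_+-\gamma),\qquad\dot\theta_-\le\sin(\theta_--\gamma).
\]
By comparison, $\alpha+\beta-\pi/2<\theta_-\le\theta\le\theta_+<\pi/2$ throughout. So at every line $|\chi|,|\chi'|<\pi/2$, and the final vector lies in $K_0$. Reading \eqref{K} from the root outwards gives $e_t\in K_{\pi(t)}$.

\subsection*{Optimality of the constant}
Take three buses in a row with $z_1=\exp(\ii\alpha)$ and $z_2=\exp(\ii\beta)$. Let $\kappa=\tanh L(\alpha,\beta)$ and $\zeta_1=\kappa e_2$. Define $w$ by $v_0=1$, $v_1=|\zeta_1-e_1|^{-2}$, $S_1=\zeta_1v_1$, $\ell_1=\kappa^2v_1$, $S_2=0$ and $\ell_2=v_2=v_1/2$. Fix the injections at the values given by \eqref{bfmS}, put $\un v=v$ and $\ov v=\infty$, and minimize the loss.

Take $\lambda=1$ and $m=\cos\alpha/(1-\kappa^2)$ in \eqref{adjoint}, with $k=1$ and $\zeta=\zeta_1$. Then $\eta_1=0$. For $u=e_2$ and the above $g$, we have $\psi_1=0$, and $\arg F_1=\pi/2$ by \eqref{boost}. So $\ip{\Phi_1}{e_2}=0$.

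Now let $w'=w+d$ be feasible for SOCP. Then $dS_1=-e_2\,d\ell_2$, and \eqref{adjoint} with \eqref{dict} gives $\re ds_0=m\,\varphi_1(w';\zeta_1)\ge0$. By \eqref{square}, equality forces line 1 to be tight with normalized flow $\zeta_1$, and then $w'=w$. So $w$ is the only solution. It has $\artanh|\zeta_1|=L(\alpha,\beta)$, and line 2 is slack. \hfill$\Box$

\section{Proof of Theorem \ref{thm:fixed}}\label{app:fixed}
\subsection*{Sufficiency}
Let $w$ be a solution of the given type at which line $t$ is slack. Let $(d,a)$ be feasible for AUX$(t)$ with a negative objective. For $k\ne t$ and $0<\eps\le v_k$, subadditivity of $(S,v)\mapsto|S|^2/v$ and T1 give
\[
\frac{|S_k+\eps\,dS_k|^2}{v_k+\eps\,dv_k}\le\frac{|S_k+\eps a_k|^2}{v_k}+\eps\frac{|dS_k-a_k|^2}{dv_k}
\le\ell_k+\eps\Bigl(\frac{2h_k(a_k)}{|z_k|}+|a_k|^2+\frac{|dS_k-a_k|^2}{dv_k}\Bigr)\le\ell_k+\eps\,d\ell_k .
\]
For small $\eps$, line $t$ stays slack at $w+\eps d$, and the voltage bounds hold by \eqref{auxlin} and T2. By T3 this point is feasible and costs less than $w$, a contradiction.

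\subsection*{Necessity}
Assume that all solutions of the given type satisfy \eqref{bfml}, and fix $t$. Let $\mathcal D$ be the convex set of variations that satisfy \eqref{auxlin} and $\sum_ic_i\re ds_i<0$. For $d\in\mathcal D$ the function $\varphi_k(d;\cdot)$ is convex. Call $d$ {\it $k$-safe at $\zeta$} if $\varphi_k(d;\zeta)>0$, or if $\varphi_k(d;\cdot)\ge0$ on all of $\C$. The variations with this property form a convex set.

{\it Step 1: for every choice of $\zeta_k\in\Omega_k$, some $d\in\mathcal D$ is $k$-safe at $\zeta_k$ for all $k\ne t$.}
Let $\delta_t=1$, and $\delta_k=0$ for $k\neq t$. Define $w$ by $v_0=1$ and
\[
v_k=\frac{v_{\pi(k)}}{|\zeta_k-e_k|^2+\delta_k},\qquad S_k=\frac{\zeta_kv_k}{|z_k|},\qquad \ell_k=\frac{(|\zeta_k|^2+\delta_k)v_k}{|z_k|^2},
\]
with the injections given by \eqref{bfmS} and \eqref{bfm0}. Then \eqref{bfmv} holds, line $t$ is slack, and the other lines are tight. Consider the instance with $f_i(p)=c_ip$, $\hS_k=s_k+\{u\in R_k:|u|\le1\}$ and $\un v=v$, where $\ov v_k=v_k$ on $U$ and $\ov v_k=\infty$ elsewhere. The point $w$ is feasible and has the given type, so it is not optimal. Hence $w+d$ is feasible for some $d\in\mathcal D$. Applying \eqref{square} to $w$ and to $w+d$ gives, for $k\ne t$,
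\[
\varphi_k(d;\zeta)\ge-\frac{v_k}{|z_k|}|\zeta-\zeta_k|^2\qquad(\zeta\in\C).
\]
So either $\varphi_k(d;\zeta_k)>0$, or $\varphi_k(d;\cdot)$ and its gradient vanish at $\zeta_k$. In the second case $\varphi_k(d;\cdot)\ge0$ by convexity.

{\it Step 2: let $\mathcal D'\subseteq\mathcal D$ be convex. If for each $\zeta\in\Omega_k$ some $d\in\mathcal D'$ is $k$-safe at $\zeta$, then one $d\in\mathcal D'$ is $k$-safe at all points of $\Omega_k$.}
This is clear if some $\varphi_k(d;\cdot)$ is positive on $\Omega_k$. Otherwise we use the minimax theorem \cite{Sion}, which applies because $\Omega_k$ is compact and convex, and $\varphi_k$ is convex in $\zeta$ and linear in $d$. It gives
\[
\min_{\zeta\in\Omega_k}\sup_{d\in\mathcal D'}\varphi_k(d;\zeta)=\sup_{d\in\mathcal D'}\min_{\zeta\in\Omega_k}\varphi_k(d;\zeta)\le0 .
\]
Take $d\in\mathcal D'$ that is $k$-safe at a minimizer $\zeta^*$ of the left side. As $\varphi_k(d;\zeta^*)\le0$, we must have $\varphi_k(d;\cdot)\ge0$ on $\C$.

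{\it Step 3: one $d\in\mathcal D$ is $k$-safe on all of $\Omega_k$ for every $k\ne t$.}
For $J\subseteq\hN^+\setminus\{t\}$ consider the following statement: for every choice of $\zeta_k\in\Omega_k$, $k\notin J\cup\{t\}$, some $d\in\mathcal D$ is $k$-safe at these points and $j$-safe on $\Omega_j$ for all $j\in J$. For $J=\emptyset$ this is Step 1. To add a line $k$ to $J$, fix the remaining points, and apply Step 2 to the set $\mathcal D'$ defined by the requirements on the lines other than $k$. So the statement holds for $J=\hN^+\setminus\{t\}$.

{\it Step 4: such a $d$ gives a negative value in AUX$(t)$.}
If $\varphi_k(d;\cdot)\ge0$ on $\C$, then \eqref{auxcone} holds with $a_k=0$. Otherwise $\varphi_k(d;\cdot)$ has a positive minimum on $\Omega_k$, at a point $\zeta^*$ say. Put $a_k=dS_k-\zeta^*dv_k/|z_k|$. The gradient at $\zeta^*$ is $-2a_k$, so $h_k(a_k)=\ip{\zeta^*}{a_k}$, and
\[
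\frac{|dS_k-a_k|^2}{dv_k}+\frac{2h_k(a_k)}{|z_k|}=d\ell_k-\frac{\varphi_k(d;\zeta^*)}{|z_k|}<d\ell_k .
\]
Every term of \eqref{auxcone} except $|a_k|^2$ is homogeneous of degree one. So a small positive multiple of $(d,a)$ is feasible for AUX$(t)$, and its objective is negative. \hfill$\Box$

\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}
Let positive integers $N_j$ $(j\in J)$ with sum $N$, and a positive integer $B\le N$, be given. We construct a network in which some $s$ has an inexact relaxation if and only if $\sum_{j\in I}N_j=B$ for some $I\subseteq J$.

\subsection*{Construction}
Let $A>0$ be a sufficiently small rational absolute constant. All constants in $O(\cdot)$ are absolute and independent of $A$. Put
\[
a_j=\frac{AN_j}N,\quad b=\frac{AB}N,\quad\delta_0=\frac{A^2}N,\quad\ov\xi=\frac5{34},\quad\ov y=\frac1{34},\quad\omega=\frac{4+3\ii}5,\quad e=\omega^2,\quad S^*=e-\ii\omega .
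\]
Then $e=\frac45\omega+\frac35\ii\omega=(7+24\ii)/25$, $|S^*|^2=4/5$ and $\ip{S^*}{\ii\omega}=-2/5$.

Bus 1 is joined to the root, with $z_1=e$, $v_0=\un v_1=1$, and the fixed injection $s_1=S^*+(b\ov\xi+\delta_0)\omega+b\ov ye$. Its children are leaves $j\in J$ and one more leaf $t$, all with voltage lower bound $1/2$. Leaf $j$ has $z_j=e/a_j$ and $s_j=-a_j\xi_j\omega$, where $\xi_j$ ranges over $[0,\ov\xi]$. Leaf $t$ has $z_t=\omega/A$ and $s_t=0$.

Write $y_j=\ell_j/a_j^2$, $\delta=\ell_t/A$, $X=\sum a_j\xi_j$ and $Y=\sum a_jy_j$. After $\ell_1$ and $s_0$ are eliminated, \eqref{bfmS}--\eqref{bfmv} and \eqref{relax} read
\begin{gather}
v_j=v_1-\tfrac85\xi_j-y_j,\qquad y_jv_j\ge\xi_j^2,\qquad v_t=v_1-\delta/A,\qquad\delta\ge0,\label{leaf}\\
S_1-S^*=(b\ov\xi+\delta_0-X-\delta)\omega+(b\ov y-Y)e,\qquad|S_1-v_1e|^2\le v_1.\label{hub}
\end{gather}
The last inequality gives $\ip{S_1-v_1e}{\ii\omega}\ge-\sqrt{v_1}\ge-(1+v_1)/2$. So every feasible point has
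\begin{equation}\label{vone}
0\le v_1-1\le10\ip{S_1-S^*}{\ii\omega}=6(b\ov y-Y).
\end{equation}
Hence $v_1=1+O(A)$. Then $y_j=O(1)$ and $\delta=O(A)$ by \eqref{leaf}, so $S_1$ and $\zeta_1$ are both $S^*+O(A)$. A tight leaf $j$ has $y_j\le2\ov\xi^2<1/20$, and therefore $v_j>1/2$.

\subsection*{A subset gives an inexact relaxation}
Let $\sum_{j\in I}a_j=b$. Take $\xi_j=\ov\xi$ on $I$ and $\xi_j=0$ elsewhere. The point with $v_1=1$, $S_1=S^*$, $\delta=\delta_0$, $y_j=\ov y$ on $I$ and $y_j=0$ elsewhere is feasible. So SOCP has a solution.

Suppose that all lines are tight at some feasible point. Then $\delta=0$, and $y_j=0$ for $j\notin I$. For $j\in I$, \eqref{leaf} gives
\[
v_1-1=(\ov y-y_j)\Bigl(\frac{\ov\xi^2}{y_j\ov y}-1\Bigr),
\]
where the second factor is at least $16$. Thus $0\le b\ov y-Y\le b(v_1-1)/16$. With \eqref{vone} this forces $v_1=1$ and $Y=b\ov y$. Then $S_1=S^*+\delta_0\omega$ and $|S_1-e|^2=1+\delta_0^2$, contrary to \eqref{hub}. So SOCP is not exact.

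\subsection*{An inexact relaxation gives a subset}
Let $w$ be a solution with a slack line. We test it against variations with $ds=0$, $dS_1=u$ and $dv_1=g$. By \eqref{dict}, such a variation preserves \eqref{relax} on line 1 if $\psi_1(u,g;\zeta_1)>0$, and lowers the loss if $\re F_1(u,g)>0$.

Line 1 is tight, since otherwise $\ell_1$ could be lowered. If a leaf $j\in J$ were slack, we could lower $\ell_j$ with $(u,g)=(e,2)$. Then all voltages rise, $F_1=e$ and $\psi_1=4/5+O(A)$. So $t$ is the only slack line, and $\delta>0$.

Suppose $v_1>1$. Take $d\delta=-1$ and $dy_j=1$ for all $j\in J$, so that $u=\omega-Ae$, and take $g=-1$. Then $dv_t>0$ and $dv_j=-2$. The lower bounds on $v_1$ and $v_j$ are not active, and $y_j-\xi_j^2/v_j$ has derivative at least $1-8\ov\xi^2>0$. Also $\psi_1=1/5+O(A)$ and $\re F_1=9/125+O(A)$. This contradicts optimality, so $v_1=1$.

Write $S_1=S^*+(p+\ii q)\omega$ with real $p,q=O(A)$. Lowering $\delta$ with $(u,g)=(\omega,0)$ lowers no voltage, and gives $\psi_1=-2p$ and $\re F_1=44/125$. So $p\ge0$. Tightness of line 1 reads $q(2-q)=p^2$, so $0\le q\le p^2$. Comparing components in \eqref{hub} and using $\ov\xi=5\ov y$, we get
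\begin{equation}\label{budget}
b\ov y-Y=\tfrac53q,\qquad X-5Y=\delta_0-\delta-p+\tfrac{29}3q\le\delta_0-\tfrac p2 .
\end{equation}

On the tight leaves $\xi_j=G(y_j)$, where $G(y)=\sqrt{y-9y^2/25}-4y/5$. This function is increasing and strictly concave on $[0,1/20]$, with $G(0)=0$ and $G(\ov y)=\ov\xi=5\ov y$. Hence $y_j\le\ov y$, and $\xi_j-5y_j\ge\gamma\min\{y_j,\ov y-y_j\}$ for an absolute constant $\gamma>0$. Now \eqref{budget} gives $p\le2\delta_0$ and $\sum a_j\min\{y_j,\ov y-y_j\}\le\delta_0/\gamma$. For $I=\{j:y_j>\ov y/2\}$ it follows that
\[
\ov y\,\Bigl|\sum_{j\in I}a_j-b\Bigr|\le\frac{\delta_0}\gamma+\frac53q=O(\delta_0).
\]
So the integer $\sum_{j\in I}N_j-B$ is $O(A)$, and it vanishes when $A$ is small. \hfill$\Box$

\section{Proof of Theorem \ref{thm:prior}}\label{app:prior}
Fix a line $t$. In (i) and (ii), label its path $0,1,\dots,t$.

(i) Put $u_{t-1}=e_t$ and $u_{k-1}=\un A_ku_k$. By C1 all these vectors are nonnegative. For $g_k=2\ip{e_k-\ov\zeta_k}{u_k}$ we have $F_k(u_k,g_k)=u_{k-1}$ and $g_k=\ip{e_k}{u_k+u_{k-1}}\ge0$. For $\zeta\le\ov\zeta_k$,
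\[
\psi_k(u_k,g_k;\zeta)=2\ip{\ov\zeta_k-\zeta}{u_k}+g_k|\zeta|^2\ge0 .
\]
Since $u_0\in K_0$, induction gives $u_k\in K_k$. In particular $e_t\in K_{t-1}$.

(ii) For $1\le k<t$ take $g_k=2\ip{e_k}{e_t}>0$. Then $F_k(e_t,g_k)=e_t$, and $\psi_k(e_t,g_k;\zeta)=-2\ip{\zeta}{e_t}+g_k|\zeta|^2\ge0$ on $\Omega_k$. So $e_t\in K_{t-1}$. If line $t$ is slack at a solution and $k\prec t$, then Lemma~\ref{lem:lin} gives $\ip{z_j}{S_k}\le\ip{z_j}{\hat S_k(s)}-\ip{z_j}{z_t}\ell_t<0$ for all $j\succ k$. Thus $\zeta_k\in\operatorname{int}\Omega_k$, and Lemma~\ref{lem:descent} applies to a slack line nearest to the root.

(iii) Take $d\ell_t=-1$ and $dS_t=ds_t=ds_{\pi(t)}=-z_t/2$. Let all other components of $d$, and all $a_k$, be zero. This is feasible for AUX$(t)$, with objective $-r_t$.

(iv) Let $\mathbf 1_t$ be the $t$-th unit vector. Take $ds=0$ and $d\ell=W\mathbf 1_t-\mathbf 1_t$. By \eqref{LP}, $dv=-D\,d\ell\ge0$ and $\re ds_0=r^Td\ell<0$. Moreover $E|d\ell|\le E(I+W)\mathbf 1_t=W\mathbf 1_t$, whose $k$-th entry is $d\ell_k$ for $k\ne t$. Since $dT_k=-\sum_jH_{kj}z_jd\ell_j$, the upstream form of $\varphi_k$ satisfies
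\[
\varphi_k(d;\zeta)\ge|z_k|\bigl(d\ell_k-(E|d\ell|)_k\bigr)\ge0
\]
on the open box, for $k\ne t$. A convex function that is nonnegative on an open set is either positive there or nonnegative everywhere. So $d$ is $k$-safe on $\Omega_k$, and Step 4 of Appendix~\ref{app:fixed} gives C3. \hfill$\Box$

\end{document}
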